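# The inverse problem for harmonic measure distribution functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic measure distribution function of a plane domain is the distribution function of the modulus of Brownian motion, started at 0, at its exit time. We determine which functions arise in this way. For simply connected domains the criterion is an explicit integral inequality, and for arbitrary domains it is a family of linear inequalities. We show that every such function comes from a circularly symmetric domain, and we prove the Barton–Ward uniqueness conjecture for these domains. In dimension three and higher, every distribution supported away from zero occurs.

## 1. Introduction

A *domain* will mean a connected open set $\Omega\subset\mathbb C$ that contains $0$ and has non-polar complement. Let $\omega_\Omega$ be its harmonic measure at $0$. The *harmonic measure distribution function*, or *$h$-function*, of $\Omega$ is
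$$h_\Omega(r)=\omega_\Omega(\{|z|\le r\}).$$
Walden and Ward [WW1] began its study, motivated by Stephenson's Problem 6.116 in [HL], which concerns a closely related function. There are two basic questions (see the survey [SW2]): which functions are $h$-functions, and what does $h_\Omega$ determine about $\Omega$?

As in [BW], call $\Omega$ *symmetric* if, for each $r>0$, the set $\{|z|=r\}\setminus\Omega$ is empty or is a closed arc centred at $r$. The arc may be a point or the whole circle.

### Previous results

* Beurling's theorem gives the necessary condition $h_\Omega(r)\ge1-\frac4\pi\arctan\sqrt{m/r}$ for simply connected $\Omega$, where $m=\operatorname{dist}(0,\partial\Omega)$ [WW1]. The behaviour of $h_\Omega$ near $m$ was studied in [WW2, BS].
* Snipes and Ward [SW1] realized all step functions with finitely many jumps, using discs with concentric arcs removed ("circle domains").
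* Barton and Ward [BW] gave sufficient conditions for realization by a simply connected domain. Their explicit condition requires an initial jump, followed by a steep rise to 1 on a short interval. They proved uniqueness among circle domains and among bounded simply connected symmetric domains. They conjectured uniqueness among all bounded symmetric domains [BW, Conjecture 6.1].
* Markowsky and McDonald [MM] adapted Gross's conformal Skorokhod embedding [G], following a suggestion in [MP]. Under a mild moment condition they realize a given function by a *stopping time*, which need not be the exit time of a domain.

To my knowledge, no necessary and sufficient condition was known, either for simply connected domains or for general ones.

### New results

Let $f$ be the distribution function of a probability measure $\nu$ on $(0,\infty)$. Put
$$S=\operatorname{supp}\nu\subset[0,\infty),\qquad m=\min S,\qquad M=\sup S,\qquad Q(t)=\inf\{r:f(r)\ge t\}.$$
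We regard $S$ as a subset of $\mathbb C$. Call $f$ *admissible* if $m>0$ and $\int\log r\,d\nu(r)<\infty$. For admissible $f$ define, on the unit disc $\mathbb D$,
$$\Phi_f(z)=ze^{L(z)},\qquad L(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\log Q\Big(\frac{|\theta|}{\pi}\Big)\,d\theta .$$
Up to a change of variable, this is the map used in [MM].

**Theorem A.** *The following are equivalent.*

1. *$f$ is the $h$-function of a simply connected domain.*
2. *For every $t\in(0,1)$,*
$$J_f(t):=\int_0^\infty\log\left|\frac{\sin\frac\pi2\,(t+f(r))}{\sin\frac\pi2\,(t-f(r))}\right|\frac{dr}{r}\ \le\ \pi^2t. \tag{$*$}$$
3. *$f$ is admissible and $\Phi_f$ is univalent.*

*In that case $\Phi_f(\mathbb D)$ is a symmetric domain with $h$-function $f$. If $S$ is an interval and $(*)$ fails, then $f$ is not the $h$-function of any domain.*

The integrand in $(*)$ takes values in $[0,\infty]$ and vanishes where $f(r)\in\{0,1\}$. No boundedness or boundary regularity is assumed.

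Let $g_\Omega$ be the Green function with pole at $0$, extended to the plane as in Section 2. Put $c(\Omega)=\limsup_{z\to\infty}g_\Omega(z)$. This number is $0$ if $\Omega$ is bounded or simply connected.

**Theorem B.** *The following are equivalent.*

1. *$f$ is the $h$-function of a domain.*
2. *$f$ is the $h$-function of a symmetric domain $\Omega_f$ with $c(\Omega_f)=0$.*
3. *$f$ is admissible, and every bounded continuous $v:\mathbb C\to\mathbb R$ that is subharmonic on $\mathbb C\setminus S$ satisfies*
$$v(0)\le\int\max_{|z|=r}v(z)\,d\nu(r).$$

We construct the Green function of $\Omega_f$ as the limit of the Green functions of circle domains. Thus the approximation scheme of [SW1, BW] succeeds whenever $f$ can be realized at all.

**Theorem C.**

(a) *Two symmetric domains with the same $h$-function and the same value of $c$ differ by a polar set. In particular, the Barton–Ward conjecture is true.*

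(b) *If $h_\Omega=f$, then for every $r>0$ the length of $\Omega\cap\{|z|=r\}$ is at least that of $\Omega_f\cap\{|z|=r\}$. In particular, $\Omega_f$ has least area among all domains with $h$-function $f$.*

The hypothesis on $c$ in (a) is needed, because a disc and the exterior of another disc can have the same $h$-function [WW2].

**Theorem D.** *Let $d\ge3$. Every probability measure $\nu$ on $(0,\infty)$ with $m>0$ is the law of $|B_\tau|$, where $B$ is Brownian motion in $\mathbb R^d$ started at $0$ and $\tau<\infty$ is its exit time from a connected open set containing $0$.*

### Method

The $h$-function determines the circular means of the Green function, up to the constant $c$. We consider all nonnegative potentials with these means. One of them, $G_f$, is a limit of Green functions of circle domains. It can fail to be a Green function only by being positive on a non-polar part of $S$. Using Baernstein's star function [Ba], we show that $G_f$ has the smallest minimum on every circle. If any domain realizes $f$, this forces $G_f$ to vanish on $S$ outside a polar set.

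A precedent for Theorem C(b) is Pruss's containment theorem (see [Bo, §2]). It compares Gross's domain with the Steiner symmetrization of a bounded simply connected domain. The duality argument in Section 5 is of the type used by Strassen [St]. The identification of the Riemann map in Section 6 follows the idea of [BW, Theorem 6.5].

## 2. Preliminaries

"Quasi-everywhere" (q.e.) means outside a polar set. We write $\mathbb H$ for the upper half-plane and $p_\alpha(z)=\int\log|z-w|\,d\alpha(w)$. We use the following standard facts; see [R, ST].

* **(F1)** Let $u$ be subharmonic and bounded above on an open set with non-polar complement. If $\limsup u\le0$ at quasi-every finite boundary point, then $u\le0$.
* **(F2)** If $u$ is subharmonic near an endpoint $a$ of an arc, then $u(a)$ is the upper limit of $u(z)$ as $z\to a$, $z\ne a$, along the arc.
* **(F3)** Lipschitz images of $\sigma$-compact polar sets are polar. Every non-polar Borel set contains the compact support of a probability measure $\beta$ with $p_\beta$ finite and continuous.
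* **(F4)** (Beurling.) Let $u\le C$ be subharmonic on $\{|z-a|<\delta\}$, where $C>0$, and let $u\le0$ on a curve from $a$ to the boundary circle. Then $u(z)\le\frac{4C}\pi\sqrt{|z-a|/\delta}$.

We also use the following theorem.

**Baernstein's theorem** [Ba, Theorem A]. *If $u$ is subharmonic on $\mathbb C\setminus\{0\}$, then*
$$u^*(re^{i\theta})=\sup\Big\{\int_Eu(re^{it})\,dt:\ E\subset[-\pi,\pi],\ |E|=2\theta\Big\}$$
*is subharmonic on $\mathbb H$.*

### A class of potentials

For admissible $f$, let $\mathcal K$ be the set of probability measures on $\mathbb C$ whose image under $w\mapsto|w|$ is $\nu$. Let $\mathcal P(f)$ be the set of **nonnegative** functions on $\mathbb C\setminus\{0\}$ of the form
$$u(z)=c+\int\log\Big|1-\frac wz\Big|\,d\sigma(w),\qquad c\in\mathbb R,\quad\sigma\in\mathcal K. \tag{1}$$
Such a function is subharmonic on $\mathbb C\setminus\{0\}$ and satisfies $\Delta u=2\pi(\sigma-\delta_0)$. It is harmonic where $|z|\notin S$, and $u+\log|z|$ is harmonic near $0$. Moreover,
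$$\frac1{2\pi}\int_{-\pi}^\pi u(re^{it})\,dt=c+N(r),\qquad N(r):=\int\log^+\frac sr\,d\nu(s), \tag{2}$$
$$0\le u(z)\le c+\int\log\Big(1+\frac s{|z|}\Big)d\nu(s). \tag{3}$$
Hence $c=c(u):=\limsup_{z\to\infty}u(z)\ge0$, and $u$ is bounded away from the origin. Note that $N(r)>0$ exactly when $r<M$.

Green functions belong to this class. Given a domain $\Omega$, let $E=\{0\}\cup\{1/z:z\notin\Omega\}$. The image $\alpha$ of $\omega_\Omega$ under $z\mapsto1/z$ is the equilibrium measure of $E$. By Frostman's theorem, $p_\alpha\ge\log\operatorname{cap}E$ everywhere, with equality q.e. on $E$. We set
$$g_\Omega(z)=p_\alpha(1/z)-\log\operatorname{cap}E,\qquad z\neq0 .$$
In $\Omega$ this is the usual, positive, Green function. It vanishes q.e. off $\Omega$, and at every point of any nondegenerate continuum in $\mathbb C\setminus\Omega$. Since $p_\alpha(0)>-\infty$, the function $h_\Omega$ is admissible. Also $g_\Omega\in\mathcal P(h_\Omega)$, with $\sigma=\omega_\Omega$.

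**Lemma 1.** *Let $u\in\mathcal P(f)$, and let $\Omega\ni0$ be open and connected. Suppose that $u$ is harmonic in $\Omega\setminus\{0\}$ and vanishes q.e. off $\Omega$. Then $\Omega$ is a domain, $u=g_\Omega$, and $h_\Omega=f$.*

*Proof.* If $\mathbb C\setminus\Omega$ were polar, it would be removable for the locally bounded function $u$, and $\sigma$ would vanish. So $\Omega$ is a domain.

The difference $u-g_\Omega$ is bounded and harmonic in $\Omega$. Both functions are nonnegative and upper semicontinuous, so each tends to $0$ at any point where it vanishes. By (F1), $u=g_\Omega$ in $\Omega$. The two subharmonic functions therefore agree q.e., and hence everywhere. Taking Laplacians gives $\sigma=\omega_\Omega$. ∎

## 3. The comparison principle

Let $\Sigma=\mathbb C\setminus[0,\infty)$. Call $G\in\mathcal P(f)$ *balanced* if $G(\bar z)=G(z)$ and there is a relatively closed set $K\subset\Sigma$ such that:

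* **(K1)** if $re^{i\theta}\in K$ with $0<|\theta|\le\pi$, then $re^{it}\in K$ whenever $0<|t|\le|\theta|$;
* **(K2)** $G=0$ on $K$, and $G$ is harmonic on $\Sigma\setminus K$.

Nothing further is required on the positive axis. A balanced function is continuous on $\Sigma$, since it is nonnegative and upper semicontinuous. The Green function of a symmetric domain $\Omega$ is balanced, with $K=\Sigma\setminus\Omega$.

For $u\in\mathcal P(f)$ and $0\le\theta\le\pi$, put
$$V_u(r,\theta)=\frac12\inf_{|E|=2\theta}\int_Eu(re^{it})\,dt\ \ge 0 .$$
This is a convex function of $\theta$, because it is the integral of an increasing rearrangement.

**Lemma 2.** *Let $G,u\in\mathcal P(f)$, with $G$ balanced and $c(G)\le c(u)$. Then*
$$\int_0^\theta G(re^{it})\,dt\le V_u(r,\theta)\qquad(r>0,\ 0\le\theta\le\pi).$$

*Proof.* Let $W(re^{i\theta})$ be the left side minus the right side. Pass to complementary subsets of the circle and use (2). The terms $N(r)$ cancel, giving
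$$W(re^{i\theta})=\tfrac12u^*(re^{i(\pi-\theta)})-H(re^{i\theta})+\pi\big(c(G)-c(u)\big), \tag{4}$$
where $H(re^{i\theta})=\int_\theta^\pi G(re^{it})\,dt$.

*$W$ is subharmonic on $\mathbb H\setminus K$.* Let $re^{i\theta}\in\mathbb H\setminus K$. By (K1), the arc $\{re^{it}:\theta\le t\le\pi\}$ lies in the open set $\Sigma\setminus K$, where $G$ is harmonic. Use coordinates $(x,\theta)$ with $x=\log r$. By symmetry $G_\theta(x,\pi)=0$, so
$$H_{xx}=-\int_\theta^\pi G_{\theta\theta}(x,t)\,dt=G_\theta(x,\theta)=-H_{\theta\theta}.$$
Thus $H$ is harmonic on $\mathbb H\setminus K$. The claim follows from (4) and Baernstein's theorem.

*$W$ is continuous on $\overline{\mathbb H}\setminus\{0\}$.* Let $r_n\to r>0$. Upper semicontinuity and (3) give $\int(u(r_ne^{it})-u(re^{it}))^+dt\to0$. The circular means converge by (2), so $u(r_ne^{it})\to u(re^{it})$ in $L^1(dt)$. The same holds for $G$. Hence $W$ is continuous in $r$, uniformly in $\theta$. By (3), it is also Lipschitz in $\theta$, locally uniformly in $r$.

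*$W$ is bounded.* Away from $0$ this follows from (3). Near $0$, both $u$ and $G$ equal $-\log r+O(1)$. So both terms in the definition of $W$ equal $-\theta\log r+O(1)$.

*Boundary values.* On the positive axis $W=0$. On the negative axis $W=\pi(c(G)-c(u))\le0$. On $K\cap\mathbb H$, conditions (K1) and (K2) give $W=-V_u\le0$.

Now (F1) gives $W\le0$ on $\mathbb H\setminus K$ as well. ∎

**Corollary 3.** *Let $G\in\mathcal P(f)$ be balanced.*

(a) *For each $r>0$, the function $\theta\mapsto G(re^{i\theta})$ is continuous and nondecreasing on $[0,\pi]$.*

(b) *If $u\in\mathcal P(f)$ and $c(u)\ge c(G)$, then $G(|z|)\le u(z)$ for every $z\ne0$.*

(c) *$G$ is the only balanced element of $\mathcal P(f)$ with its value of $c$.*

*Proof.* Apply Lemma 2 with $u=G$. The choice $E=[-\theta,\theta]$ gives the reverse inequality, so
$$\int_0^\theta G(re^{it})\,dt=V_G(r,\theta). \tag{5}$$
The right side is convex in $\theta$. Hence the continuous function $G(re^{i\theta})$ is nondecreasing on $(0,\pi]$. By (F2), its limit at $\theta=0$ is $G(r)$. This proves (a).

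For (b), let $z=re^{i\varphi}$. By (a) and Lemma 2,
$$G(r)\le\frac{V_u(r,\theta)}{\theta}\le\frac1{2\theta}\int_{\varphi-\theta}^{\varphi+\theta}u(re^{it})\,dt .$$
Let $\theta\to0$ and use upper semicontinuity.

For (c), let $G_1,G_2$ be balanced with the same $c$. Lemma 2, applied in both directions, and (5) give $\int_0^\theta G_1(re^{it})dt=\int_0^\theta G_2(re^{it})dt$ for all $r$ and $\theta$. Hence $G_1=G_2$. ∎

## 4. Construction of the balanced potential

The planar case of the next lemma is due to Snipes and Ward [SW1]. We include a proof that works in every dimension $d\ge2$. Let $C(r,\psi)$ be the closed cap of points on $\{|x|=r\}$ whose angle with the positive first coordinate axis is at most $\psi$.

**Lemma 4.** *Let $0<r_0<\dots<r_n$, and let $p_0,\dots,p_n>0$ have sum $1$. There are $\psi_0,\dots,\psi_{n-1}\in(0,\pi)$ such that Brownian motion from $0$ leaves*
$$X=\{|x|<r_n\}\setminus\bigcup_{j<n}C(r_j,\psi_j)$$
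*at radius $r_j$ with probability $p_j$, for each $j$.*

*Proof.* For $\psi\in[0,\pi]^n$, let $P_j(\psi)$ be the probability of leaving at radius $r_j$. The rims of the caps are polar. So, almost surely, the path stopped at radius $r_n$ stays a positive distance from them, and its exit point from $X$ is unchanged by small changes of $\psi$. Hence each $P_j$ is continuous. Also, increasing $\psi_j$ does not increase $P_k$ for $k\ne j$.

The set $\{\psi:P_j(\psi)\le p_j\text{ for all }j<n\}$ is compact and contains $0$. Choose a point of it that maximizes $\sum\psi_j$. There $P_n\ge p_n>0$, so every $\psi_j<\pi$. If $P_j<p_j$ for some $j<n$, we could increase $\psi_j$ slightly and remain in the set. Thus $P_j=p_j$ for all $j$, which also forces $\psi_j>0$. ∎

Assume $m>0$. Let $\nu_n$ be the image of $\nu$ under the rounding map
$$s\mapsto\min\big(m+n,\ m+2^{-n}\lfloor2^n(s-m)\rfloor\big).$$
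The measures $\nu_n$ have finite support in $[m,\infty)$, are stochastically dominated by $\nu$, and converge weakly to $\nu$. Let $X_n$ be the set that Lemma 4 gives for $\nu_n$. Let $\omega_n$ be its harmonic measure and $g_n$ its Green function. We now return to $d=2$.

**Proposition 5.** *For every admissible $f$ there is a unique balanced $G_f\in\mathcal P(f)$ with $c(G_f)=0$. Moreover, $g_n\to G_f$ as distributions on $\mathbb C\setminus\{0\}$.*

*Proof.* The sequence $(\omega_n)$ is tight. Pass to any weakly convergent subsequence. Its limit $\sigma$ lies in $\mathcal K$ and is invariant under conjugation. Define $G$ by (1) with this $\sigma$ and $c=0$.

For a test function $\phi$, the area integral $\int\phi(z)\log|1-w/z|\,dA(z)$ is continuous in $w$ and is $O(\log(2+|w|))$. By stochastic domination and admissibility, $\log(2+|w|)$ is uniformly integrable with respect to the $\omega_n$. Hence $g_n\to G$ as distributions. It follows that $G\ge0$ almost everywhere, and so everywhere. Thus $G\in\mathcal P(f)$.

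Let $Z$ be the closed set of all limits of sequences $z_k\notin X_{n_k}$ with $n_k\to\infty$ in our subsequence. Put $K=Z\cap\Sigma$. Property (K1) is inherited from the $X_n$. Each nonzero point outside $Z$ has a neighbourhood on which $g_n$ is harmonic for all large $n$, so $G$ is harmonic there.

Now let $a\in K$, with $z_k\to a$ as above, and put $\delta=\frac12\operatorname{dist}(a,[0,\infty))$. The function $g_{n_k}$ vanishes on a circular arc from $z_k$ to $|z_k|$. For large $k$, this arc leaves the disc $\{|z-z_k|<\delta\}$. By (3) and stochastic domination, $g_{n_k}$ is bounded on that disc independently of $k$. So (F4) gives
$$g_{n_k}(z)\le C|z-z_k|^{1/2}$$
on the disc, with $C$ independent of $k$. In the limit, $G(z)\le C|z-a|^{1/2}$ almost everywhere near $a$. The sub-mean inequality gives $G(a)=0$.

Thus $G$ is balanced. It is unique by Corollary 3(c), so the whole sequence converges. ∎

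**Proposition 6.** *Let $f$ be admissible, and suppose that $G_f=0$ q.e. on $S$. Then*
$$\Omega_f=\{0\}\cup\big(\{G_f>0\}\setminus S\big)$$
*is a symmetric domain in $\{|z|<M\}$, with Green function $G_f$ and $h$-function $f$. If $S$ is an interval, then $\Omega_f$ is simply connected.*

*Proof.* The function $G_f$ is continuous on $\Sigma$, is harmonic near each point of $(0,\infty)\setminus S$, and tends to $\infty$ at $0$. So $\Omega_f$ is open, and $G_f$ is harmonic in $\Omega_f\setminus\{0\}$.

By Corollary 3(a), the set $\{|z|=r\}\setminus\Omega_f$ is empty or is a closed arc centred at $r$. If $r\ge M$, then $N(r)=0$, so this set is the whole circle. If $r<M$, then $G_f(-r)\ge N(r)>0$. Every nonzero point of $\Omega_f$ can therefore be joined to $0$ within $\Omega_f$, first along its circle and then along the negative axis. Finally, $G_f=0$ q.e. off $\Omega_f$. Lemma 1 now gives the first assertion.

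If $S$ is an interval, then $\Omega_f$ omits $[m,\infty)$. It contains $\{|z|<m\}$, by the minimum principle. So every point of its complement is joined to $[m,\infty)$ by an arc in the complement. The complement of $\Omega_f$ in the sphere is thus connected. ∎

## 5. Arbitrary domains

### Proof of Theorem B

We add a fourth condition:

4. *$f$ is admissible and $G_f=0$ q.e. on $S$.*

Proposition 6 gives 4 ⇒ 2, and 2 ⇒ 1 is trivial.

**1 ⇒ 4.** Let $f=h_\Omega$. Then $f$ is admissible and $g_\Omega\in\mathcal P(f)$. The set $\{|z|:z\notin\Omega\}$ is closed and has full $\nu$-measure, so it contains $S$.

The set $I=\{z\notin\Omega:g_\Omega(z)>0\}$ is polar, and it is $\sigma$-compact by upper semicontinuity. By (F3), $\{|z|:z\in I\}$ is polar. So for quasi-every $r\in S$ there is a point $z$ with $|z|=r$ and $g_\Omega(z)=0$. Corollary 3(b) gives $G_f(r)=0$.

For the remaining implications, let $\mathcal V$ be the convex cone of functions $v$ in condition 3, and write $\hat v(r)=\max_{|z|=r}v(z)$.

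**4 ⇒ 3.** The domain $\Omega_f$ is disjoint from $S$, so each $v\in\mathcal V$ is subharmonic in it. Hence $v(0)\le\int v\,d\omega_{\Omega_f}\le\int\hat v\,d\nu$.

**3 ⇒ 4.** If $S$ is polar there is nothing to prove, so assume it is not. We first find a single $\sigma\in\mathcal K$ such that
$$v(0)\le\int v\,d\sigma\qquad\text{for all }v\in\mathcal V. \tag{6}$$

The set $\mathcal K$ is convex and weakly compact. For one function $v\in\mathcal V$, let $\theta(r)$ be the least $\theta\in[0,2\pi]$ with $v(re^{i\theta})=\hat v(r)$. This function of $r$ is lower semicontinuous, hence Borel. By condition 3, the image of $\nu$ under $r\mapsto re^{i\theta(r)}$ satisfies the inequality in (6) for this $v$.

Given $v_1,\dots,v_k\in\mathcal V$, consider the compact convex set
$$\Big\{\Big(\int v_j\,d\sigma-v_j(0)\Big)_{j=1}^k:\ \sigma\in\mathcal K\Big\}\subset\mathbb R^k .$$
Suppose it missed $[0,\infty)^k$. Separation would give $\lambda_j\ge0$ such that $v=\sum\lambda_jv_j$ satisfies $\int v\,d\sigma<v(0)$ for every $\sigma\in\mathcal K$. This contradicts the previous paragraph. So any finitely many of the inequalities (6) can be satisfied together, and compactness gives (6).

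Put $P(z)=\int\log|1-w/z|\,d\sigma(w)$. Let $\alpha,\beta$ be probability measures with compact support in $\mathbb C\setminus\{0\}$ and finite continuous potentials, with $\operatorname{supp}\beta\subset S$. Then $v=p_\alpha-p_\beta$ tends to $0$ at infinity and belongs to $\mathcal V$. By Fubini's theorem,
$$\int P\,d\alpha=\int p_\alpha\,d\sigma-p_\alpha(0),$$
which is finite, and the same holds for $\beta$. So (6) says that $\int P\,d\alpha\ge\int P\,d\beta$. Taking $\alpha$ uniform on a circle shrinking to a point, we obtain
$$\inf P\ge\int P\,d\beta>-\infty. \tag{7}$$

At least one such $\beta$ exists, by (F3). Therefore $u=P-\inf P$ belongs to $\mathcal P(f)$. By (7), $\int u\,d\beta=0$ for every such $\beta$. By (F3) again, $u=0$ q.e. on $S$. Corollary 3(b) gives $G_f(r)\le u(r)=0$ for quasi-every $r\in S$. ∎

### Proof of Theorem C

(a) Let $\Omega_1,\Omega_2$ be the two domains. Their Green functions are balanced, so they coincide by Corollary 3(c). Hence $\Omega_1\setminus\Omega_2$ is contained in the polar set $\{z\notin\Omega_2:g_{\Omega_2}(z)>0\}$. The same holds with the indices exchanged.

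(b) Suppose that $\{|z|=r\}\setminus\Omega$ has angular measure $2\theta$. Polar sets have zero length, so $V_{g_\Omega}(r,\theta)=0$. By Lemma 2, $G_f(re^{it})=0$ for almost every $t\in[-\theta,\theta]$. So $\{|z|=r\}\setminus\Omega_f$ has angular measure at least $2\theta$. ∎

## 6. Simply connected domains

Let $\mathbb D^+=\mathbb D\cap\mathbb H$. For admissible $f$, the function
$$\Theta(\rho e^{i\theta})=\theta+\operatorname{Im}L(\rho e^{i\theta}),\qquad 0<\theta<\pi,$$
is a harmonic branch of $\arg\Phi_f$ on $\mathbb D^+$. It satisfies $\Theta(i\rho)\to\pi/2$ as $\rho\to0$.

**Lemma 7.** *Let $f$ be admissible. Then $\Theta<\pi$ on $\mathbb D^+$, and $(*)$ holds for all $t\in(0,1)$ if and only if $\Theta>0$ on $\mathbb D^+$.*

*Proof.* We have
$$\log Q(t)=\log m+\int_m^\infty\mathbf 1_{\{f(r)<t\}}\frac{dr}r .$$
For $0\le\varphi\le\pi$,
$$\frac1{2\pi}\int_{\varphi<|\theta|<\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\theta=1-\frac\varphi\pi-\frac2\pi\sum_{n\ge1}\frac{\sin n\varphi}{n}z^n .$$
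The imaginary part of this expression is $-\frac1\pi\log\big(|1-ze^{i\varphi}|/|1-ze^{-i\varphi}|\big)$. Put $\varphi=\pi f(r)$ and $a=(1-\rho)^2/(4\rho)$. Fubini's theorem gives
$$\Theta(\rho e^{i\pi t})=\pi t-\frac1{2\pi}\int_0^\infty\log\frac{a+\sin^2\frac\pi2(t+f(r))}{a+\sin^2\frac\pi2(t-f(r))}\,\frac{dr}r .$$
The numerator exceeds the denominator by $\sin(\pi t)\sin(\pi f(r))\ge0$. So the integrand is nonnegative, and it increases as $\rho\uparrow1$. Hence $\Theta<\pi$. By monotone convergence,
$$\Theta(\rho e^{i\pi t})\ \downarrow\ \pi t-\frac{J_f(t)}\pi\qquad(\rho\uparrow1) \tag{8}$$
for every $t\in(0,1)$. So $(*)$ is equivalent to $\Theta\ge0$. By the minimum principle, this is equivalent to $\Theta>0$. ∎

### Proof of Theorem A

**3 ⇒ 1.** The radial limits of $|\Phi_f|$ equal $Q(|\theta|/\pi)$ almost everywhere, so they have law $\nu$. Harmonic measure of $\Phi_f(\mathbb D)$ is the image of $d\theta/2\pi$ under the radial limits of $\Phi_f$. So its $h$-function is $f$.

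**1 ⇒ 2 and 3.** Let $f=h_\Omega$ with $\Omega$ simply connected. We claim that $S$ is an interval. Otherwise, choose $r\in(m,M)\setminus S$. Then $g_\Omega$ is harmonic near $\{|z|=r\}$ and has positive mean there, so it is positive on that circle. Since $g_\Omega$ vanishes on the whole complement of $\Omega$, the circle lies in $\Omega$. By simple connectivity so does the disc it bounds, which contradicts $r>m$.

From here on we use only that **$S$ is an interval and $f$ is the $h$-function of some domain**. The argument therefore also proves the last sentence of the theorem.

By Section 5 and Proposition 6, $\Omega_f$ is symmetric and simply connected. Let $\Phi:\mathbb D\to\Omega_f$ be the Riemann map with $\Phi(0)=0$ and $\Phi'(0)>0$. It commutes with conjugation, so it maps $\mathbb D^+$ onto $\Omega_f\cap\mathbb H$.

Since $G_f=-\log|\Phi^{-1}|$ in $\Omega_f$, the angular derivative of $G_f$ at $\Phi(z)$ is $\operatorname{Im}\big(\Phi(z)/(z\Phi'(z))\big)$. By Corollary 3(a), this is nonnegative for $z\in\mathbb D^+$. Hence
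$$\frac{\partial}{\partial\theta}\log|\Phi(\rho e^{i\theta})|=-\operatorname{Im}\frac{z\Phi'(z)}{\Phi(z)}\ge0\qquad(z=\rho e^{i\theta}\in\mathbb D^+).$$
The radial limit $|\Phi(e^{i\theta})|$ is therefore even in $\theta$ and, outside a null set, nondecreasing on $(0,\pi)$. It has law $\nu$, so it equals $Q(|\theta|/\pi)$ almost everywhere.

The harmonic function $\log|\Phi(z)/z|$ is bounded below, by Koebe's theorem. Since univalent functions belong to $H^p$ for $p<1/2$, its $L^2$ means are bounded. It is thus the Poisson integral of its boundary values, and it follows that $\Phi=\Phi_f$. This proves 3 and shows that $\Phi_f(\mathbb D)=\Omega_f$.

Finally, $\Phi_f(\mathbb D^+)\subset\mathbb H$ and $\Theta(i\rho)\to\pi/2$ as $\rho\to0$. So the continuous branch $\Theta$ takes values in $(0,\pi)$. Lemma 7 gives 2.

**2 ⇒ 1.** Divide $(*)$ by $t$ and let $t\to0$. Fatou's lemma gives
$$\int_{\{f>0\}}\cot\Big(\frac\pi2f(r)\Big)\frac{dr}r\le\pi. \tag{9}$$
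Since $\cot\frac\pi2s\ge\frac\pi2(1-s)$, we obtain $\int_{\{f>0\}}(1-f)\,dr/r\le2$. As $f(0+)=0$, this forces $m>0$ and $\int\log(r/m)\,d\nu\le2$. So $f$ is admissible.

If $S$ had a gap, then $f$ would take a constant value $t\in(0,1)$ on an interval, and $J_f(t)$ would be infinite. So $S$ is an interval.

By Lemma 7, $\Phi_f$ maps $\mathbb D^+$ into $\mathbb H$. By symmetry, it takes real values only on $(-1,1)$. The Cauchy–Riemann equations give $\Phi_f'\ge0$ on that interval, so $\Phi_f$ is strictly increasing there. Since $Q(0+)=m$, we have $\Phi_f(x)\to m$ as $x\uparrow1$. Hence $\Phi_f$ omits $[m,\infty)$, which contains $S$.

For $v\in\mathcal V$, the function $v\circ\Phi_f$ is therefore subharmonic in $\mathbb D$. By the sub-mean inequality and bounded convergence,
$$v(0)\le\lim_{\rho\to1}\frac1{2\pi}\int_{-\pi}^\pi\hat v\big(|\Phi_f(\rho e^{i\theta})|\big)\,d\theta=\int\hat v\,d\nu .$$
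So condition 3 of Theorem B holds, and hence so does condition 4. By Proposition 6, $\Omega_f$ is simply connected and has $h$-function $f$. ∎

## 7. Some consequences

**A sharp obstruction.** Inequality (9) holds for every $h$-function whose support $S$ is an interval. Equality holds for $\mathbb C\setminus[1,\infty)$, whose $h$-function is $\frac2\pi\arctan\sqrt{r-1}$ for $r\ge1$. The integral diverges for a uniform distribution on an interval. So no plane domain, of any connectivity, has a uniformly distributed exit radius.

**Convexity.** Suppose that $Q_0$ and $Q_1$ are the quantile functions of $h$-functions of simply connected domains. Then so is $Q_0^{1-\lambda}Q_1^\lambda$ for $0\le\lambda\le1$. This follows from Lemma 7, because $\Theta$ is an affine function of $\log Q$.

**Supports with no obstruction.** *Let $S\subset(0,\infty)$ be compact and nonempty. Every distribution with support $S$ is realized by a domain if and only if $S$ is polar.*

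If $S$ is polar, condition 4 holds vacuously. If $S$ is not polar, let $p<1$ be the probability that Brownian motion reaches $\{|z|=M\}$ without meeting $S\setminus\{M\}$. Since $\Omega_f\subset\{|z|<M\}\setminus S$, every realizable $\nu$ with support $S$ satisfies $\nu(\{M\})\le p$. This excludes some distributions with support $S$.

## 8. Higher dimensions: proof of Theorem D

Take $X_n\subset\mathbb R^d$ as in Section 4. With a suitable normalization, their Green functions are
$$g_n(x)=|x|^{2-d}-\int|x-y|^{2-d}\,d\omega_n(y).$$
Along a subsequence, $\omega_n$ converges weakly to a probability measure $\sigma$ whose radial image is $\nu$. Newtonian potentials of test functions are bounded and continuous. So $g_n$ converges, as a distribution, to
$$G(x)=|x|^{2-d}-\int|x-y|^{2-d}\,d\sigma(y).$$
This function is subharmonic off $0$ and satisfies $0\le G(x)\le|x|^{2-d}$. Define $Z$ as in the proof of Proposition 5. Then $Z\subset\{|x|\ge m\}$, and $G$ is harmonic off $Z\cup\{0\}$.

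Let $a\in Z$ lie off the positive first axis, and choose $x_k\notin X_{n_k}$ with $x_k\to a$. The complement of $X_{n_k}$ contains the cap whose rim passes through $x_k$. For large $k$, the radii and angles of these caps are bounded below. So there is a $\delta\in(0,m/2)$ such that, for $\rho\le\delta$, the part of the cap in the ball $B(x_k,\rho/2)$ has capacity at least a fixed multiple of $\rho^{d-2}$.

Brownian motion started in $B(x_k,\rho/2)$ therefore hits the cap before leaving $B(x_k,\rho)$ with probability at least some $\eta>0$, independent of $k$ and $\rho$. Hence
$$\sup_{B(x_k,\rho/2)}g_{n_k}\le(1-\eta)\sup_{B(x_k,\rho)}g_{n_k}.$$
Iteration gives $g_{n_k}(x)\le C|x-x_k|^\gamma$ on $B(x_k,\delta)$, with $C$ and $\gamma>0$ independent of $k$. As in Proposition 5, it follows that $G(a)=0$.

For $d\ge3$ the axis is polar. So $G=0$ q.e. on $Z$, with no further condition on $\nu$.

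Let $\Omega$ be the component of $\mathbb R^d\setminus Z$ that contains $0$, and let $g_\Omega$ be its Green function, extended subharmonically as before. On each component of $\mathbb R^d\setminus Z$, the function $G-g_\Omega$ is bounded and harmonic. It tends to $0$ at infinity and at quasi-every boundary point, so it vanishes. Both $G$ and $g_\Omega$ vanish q.e. on $Z$. Hence $G=g_\Omega$.

Taking Laplacians shows that $\sigma$ is the exit distribution of $\Omega$. It has total mass one, so $\tau<\infty$ almost surely, and $|B_\tau|$ has law $\nu$. ∎
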